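\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim.}\ }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
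\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\nin}{\mathrm{ni}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}

\title{On non-dicritical foliations and the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Chen proved that the minimal model program for a log canonical toric foliated pair preserves non-dicritical singularities. We remove the toric hypothesis: the same holds for log canonical foliated pairs of any rank on any normal complex variety, and the foliation descends to a non-dicritical foliation on the base of a Mori fiber space. We also characterize non-dicritical foliations by first integrals, and we answer the question of Chang and Chen on the two definitions of non-dicriticality.
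\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The foliated minimal model program (FMMP) has been developed on surfaces and threefolds \cite{Bru15,Spi20,CS21,CSa}, for algebraically integrable foliations \cite{ACSS,CHLX}, for toric foliations \cite{Spi20,Wan,CC,FS}, and recently for smooth foliations of corank one \cite{CS26}. Singularities defined by discrepancies survive each step of the program by the negativity lemma. Non-dicriticality is a condition of another kind. In the formulation of Chang and Chen, a foliation of corank $c$ is \emph{non-dicritical} if every non-invariant divisor over the variety has a center of dimension at least $c$. One therefore has to show that a negative contraction cannot collapse such a center to dimension less than $c$.

For canonical toric foliations, preservation of non-dicriticality was proved by Spicer in corank one \cite{Spi20} and by Wang in any rank \cite{Wan}. Chang and Chen proved it for log canonical toric foliated pairs on complete $\bQ$-factorial toric varieties \cite[Theorem 1.7]{CC}. Outside the toric setting, it is part of the program for corank one foliations on threefolds \cite{CS21}. In higher dimension, Cascini and Spicer showed that local first integrals persist along the program of a smooth corank one foliation \cite{CS26}. These arguments depend on a fan, on reduction of singularities, or on first integrals given at the outset.

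In this paper we prove the statement with no restriction on the rank, the dimension, the leaves, or the singularities of the normal ambient variety.

\begin{theorem}[$=$ Corollary \ref{cor:mmp}]\label{thm:A}
Let $(\cF,D)$ be a log canonical foliated pair on a normal variety $X$, with $D\ge0$ and $\cF$ non-dicritical. Then the foliation remains non-dicritical after any sequence of divisorial contractions and flips of a $(K_\cF+D)$-MMP. If the program ends with a Mori fiber space, then the final foliation is the pullback of a non-dicritical foliation on the base.
\end{theorem}

Theorem \ref{thm:A} follows from a result in which the contraction need not be extremal and the discrepancies of invariant divisors play no role. We call $(\cF,D)$ \emph{transversally lc} (resp.\ \emph{transversally klt}) if every non-invariant divisor over $X$ has discrepancy $\ge-1$ (resp.\ $>-1$).

\begin{theorem}[$=$ Theorem \ref{thm:main}]\label{thm:B}
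Let $f\colon X\to Z$ be a contraction of normal varieties, and let $(\cF,D)$ be a foliated pair on $X$, with $D\ge0$ and $\cF$ non-dicritical. Assume that either
\begin{enumerate}
\item[(a)] $(\cF,D)$ is transversally lc and $-(K_\cF+D)$ is $f$-ample, or
\item[(b)] $(\cF,D)$ is transversally klt and $-(K_\cF+D)$ is $f$-nef and $f$-big.
\end{enumerate}
Then $\cF=f^{-1}\cG$ for a non-dicritical foliation $\cG$ on $Z$.
\end{theorem}

Example \ref{ex:sharp} shows that the conditions on $D$ cannot be dropped and that (a) and (b) cannot be merged. Case (b) applies to flops of canonical foliations. Case (a), with $Z$ a point, shows that every log canonical Fano foliation other than $\cT_X$ is dicritical. Compare \cite[Proposition 5.3]{AD13} for algebraically integrable foliations and \cite[Appendix B]{CC25} for rank one.

The combinatorial condition $(\dagger)$ of \cite{CC} is replaced by the following characterization.

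\begin{theorem}[$=$ Theorem \ref{thm:integrals}]\label{thm:C}
A foliation $\cF$ of corank $c$ on a normal variety $X$ is non-dicritical if and only if the following holds. For every center $V$ of a non-invariant divisor over $X$, the foliation is given near a general point of $V$ by a holomorphic map to $\bC^c$ whose restriction to $V$ is a submersion.
\end{theorem}

This also allows us to answer \cite[Question 1.2]{CC}.

\begin{theorem}[Proposition \ref{prop:wang} and Example \ref{ex:wang}]
The definitions of non-dicriticality in \cite{CC} and \cite{Wan} agree on every smooth variety. They differ for a corank one foliation on a terminal fivefold.
\end{theorem}

In place of a foliated log resolution we use the following modification. Modifications that also control the singularities of the new foliation are constructed in \cite{CS21,ACSS,CC,CS26} for special classes of foliations. Ours controls only the ambient pair and the extracted divisors, but it exists for every foliation.

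\begin{theorem}[cf.\ Theorem \ref{thm:dlt}]\label{thm:D}
Let $(\cF,D)$ be a foliated pair on a normal quasi-projective variety $X$, with $D\ge0$. There is a projective birational morphism $Y\to X$, with exceptional divisors $E_j$, such that $(Y,\sum E_j)$ is $\bQ$-factorial dlt and $a(E_j,\cF,D)\le-\iota(E_j)$ for all $j$.
\end{theorem}

To prove Theorem \ref{thm:B}, we suppose that the center of a non-invariant divisor has an image $T\subseteq Z$ of dimension less than $c$. By Theorem \ref{thm:C}, foliated and ordinary discrepancies agree along such centers. Adding a divisor pulled back from $Z$, we may therefore create a non-invariant log canonical place over $T$. Adjunction on the model of Theorem \ref{thm:D} then gives a transversally klt pair of corank $c$ on a stratum over $T$. Positivity theorems of Campana--P\u aun and Druel force the fibers over $T$ to be tangent to this foliation, so $\dim T\ge c$. The use of log canonical centers to exclude transverse extremal curves goes back to \cite{Spi20}, and the last step is modeled on \cite{AD13,Dru17}.

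Our results concern the steps of the FMMP whenever they exist. We do not prove their existence or termination, and we do not treat the preservation of the F-dlt condition. We also leave open the following question; for canonical toroidal pairs, see \cite[Theorem 1.6]{CC}.

\begin{question}
If $(\cF,D)$ is transversally klt and $D\ge0$, is $\cF$ non-dicritical?
\end{question}

\section{Preliminaries}

All varieties are irreducible and defined over $\bC$. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\cO_X=\cO_Z$. A \emph{model} of $X$ is a normal variety with a proper birational morphism to $X$. A \emph{divisor over $X$} is a prime divisor on a model, possibly on $X$ itself.

\subsection{Basics on foliations}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\cF\subseteq\cT_X$ closed under the Lie bracket. Its corank will be denoted by $c$, and the induced foliation on a model $Y$ by $\cF_Y$. For a divisor $E$ over $X$, put $\iota(E)=0$ if $E$ is invariant and $\iota(E)=1$ otherwise. For $D=\sum d_iD_i$, put $D^\nin=\sum\iota(D_i)d_iD_i$.

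A non-zero decomposable rational $c$-form $\omega$ \emph{defines} $\cF$ if its kernel is $\cF$ at the generic point. It has an order $\ord_E\omega$ along each divisor over $X$, and hence a divisor $\dv_Y(\omega)$ on each model $Y$. We take
\begin{equation}\label{eq:K}
K_{\cF_Y}=K_Y-\dv_Y(\omega).
\end{equation}
If $\ord_E\omega=0$, then $E$ is non-invariant if and only if $\omega|_E\ne0$. Here and below, the restriction of a form to a subvariety means its pullback. If $E$ is invariant and $\ord_E\omega=-1$, then $\omega$ has a logarithmic pole along $E$ with non-zero residue. If $Y$ is smooth and $\dv_Y(\omega)=0$, then $\omega$ is regular and its zero set is $\Sing(\cF_Y)$. This set has codimension at least two and is invariant \cite[Lemma 3.5]{Dru21}.

A \emph{foliated pair} $(\cF,D)$ consists of a foliation and an $\bR$-divisor such that $K_\cF+D$ is $\bR$-Cartier. With the usual discrepancies $a(E,\cF,D)$ and $a(E,X,D)$, we set
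\[
A(E,\cF,D)=a(E,\cF,D)+\iota(E),\qquad A(E,X,D)=a(E,X,D)+1.
\]

\begin{definition}
A foliated pair $(\cF,D)$ is \emph{log canonical} if $A(E,\cF,D)\ge0$ for every divisor $E$ over $X$. It is \emph{transversally lc} (resp.\ \emph{transversally klt}) if $A(E,\cF,D)\ge0$ (resp.\ $>0$) for every non-invariant divisor $E$ over $X$.
\end{definition}

For a dominant morphism $p\colon S\to Q$, we write $\cT_{S/Q}$ for the foliation by its fibers.

\begin{lemma}\label{lem:pullback}
Let $p\colon S\to Q$ be a contraction, and let $\cG\supseteq\cT_{S/Q}$ be a foliation. Then $\cG$ is the pullback of a foliation on $Q$, so it is defined by $p^*\eta$ for a rational form $\eta$ on $Q$. If a subvariety $W\nsubseteq\Sing(S)$ dominates $Q$, then $p^*\eta$ is regular at the generic point of $W$ and $p^*\eta|_W\ne0$. In particular, a prime divisor dominating $Q$ is non-invariant and does not occur in $\dv_S(p^*\eta)$.
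\end{lemma}

\begin{proof}
The first assertion is \cite[Lemma 6.7]{AD13}, applied over an open subset of $Q$. The rest follows from generic smoothness of $W\to Q$.
\end{proof}

\subsection{Basics on dlt pairs}
We follow \cite{KM98,Kol13}. A \emph{stratum} of a dlt pair $(Y,B)$ is $Y$ itself or a log canonical center. A stratum $S$ is normal and is not contained in $\Sing(Y)$. There is a chain of strata $Y=S_0\supset\dots\supset S_k=S$ with dlt pairs $(S_i,\Gamma_i)$ such that $\Gamma_0=B$, the stratum $S_{i+1}$ is a component of $\lfloor\Gamma_i\rfloor$, and
\[
K_{S_{i+1}}+\Gamma_{i+1}=(K_{S_i}+\Gamma_i)|_{S_{i+1}}.
\]
Log canonical centers of $(S,\Gamma_k)$ are strata of $(Y,B)$. See \cite[Theorems 4.16 and 4.19]{Kol13}.

\subsection{Algebraic leaves and positivity}
Every foliation $\cG$ has a largest algebraically integrable subfoliation, called its \emph{algebraic part}. If the algebraic part is induced by $p\colon S\dashrightarrow Q$ with irreducible general fibers, then $\cG=p^{-1}\cG_Q$, and no algebraic curve through a very general point of $Q$ is tangent to $\cG_Q$. See \cite[Section 2]{LPT}. We need two positivity theorems.

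\begin{theorem}[Campana--P\u aun]\label{thm:CP}
Let $\cG$ be a foliation on a smooth projective variety. If $K_\cG$ is not pseudo-effective, then a rational curve tangent to $\cG$ passes through a general point.
\end{theorem}

This is \cite[Theorem 1.1]{CP19}, applied to the maximal destabilizing subsheaf of $\cG$ for a movable class on which $K_\cG$ is negative.

\begin{theorem}[Druel]\label{thm:Druel}
Let $p\colon S\to Q$ be a contraction of smooth projective varieties, and put $\cH=\cT_{S/Q}$. Let $\Gamma$ be an $\bR$-divisor with coefficients in $[0,1]$ whose support has simple normal crossings over the generic point of $Q$. If $K_S+\Gamma$ is pseudo-effective on a very general fiber of $p$, then $K_\cH+\Gamma$ is pseudo-effective.
\end{theorem}

When $\Gamma$ is rational and the restriction of $K_S+\Gamma$ to a general fiber has non-negative Kodaira dimension, this is a special case of \cite[Proposition 4.1]{Dru17}. To obtain the form above, increase the irrational coefficients slightly, add a small multiple of a general ample divisor, and pass to the limit.

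\section{Non-dicritical singularities and first integrals}

In this section, $\cF$ is a foliation of corank $c$ on a normal variety $X$.

\subsection{Transversal subvarieties}

\begin{definition}
A subvariety $V\subseteq X$ is \emph{transversal} if $V=X$ or $V$ is the center of a non-invariant divisor over $X$. Following \cite{CC}, we call $\cF$ \emph{non-dicritical} if $\dim V\ge c$ for every transversal $V$.
\end{definition}

A transversal subvariety of a model $Y$ has transversal image in $X$. Hence $\cF_Y$ is non-dicritical whenever $\cF$ is.

\begin{lemma}\label{lem:transitive}
Let $S\nsubseteq\Sing(X)$ be a subvariety. Suppose that a form $\omega$ defining $\cF$ is regular at the generic point of $S$ and that $\omega|_S\ne0$. Let $\cF_S$ be the foliation of corank $c$ defined by $\omega|_S$ on the normalization of $S$. Then $S$ is transversal, and so is the image in $X$ of every non-$\cF_S$-invariant divisor over $S$.
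\end{lemma}

\begin{proof}
We may assume that $S\ne X$. The divisor obtained by blowing up the generic point of $S$ is non-invariant, because $\omega$ restricts on it to the pullback of $\omega|_S$.

Let $P$ be a non-$\cF_S$-invariant divisor over $S$. After a modification of $X$ which is an isomorphism at the generic point of $S$, we may assume that $X$ and $S$ are smooth and that $P$ is a divisor on $S$. Choose \'etale coordinates at a general point of $P$ in which $S=\{x_1=\dots=x_k=0\}$ and $P=S\cap\{y=0\}$. After multiplying $\omega$ by a function not vanishing identically on $S$, we may assume that $\omega$ is regular at this point. Then $\omega|_S=y^m\eta$, with $m\ge0$ and $\eta|_P\ne0$.

Substitute $x_i=y^{m+1}x_i'$. Since
\[
dx_i=y^m\bigl(y\,dx_i'+(m+1)x_i'\,dy\bigr),
\]
the form $y^{-m}\omega$ is regular in the new chart. Its restriction to the divisor $\{y=0\}$ is the pullback of $\eta|_P$. This divisor is therefore non-invariant, and its center is $P$.
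\end{proof}

\begin{lemma}\label{lem:tangent}
Let $f\colon X\to Z$ be a proper morphism such that $\dim f(V)\ge c$ for every transversal $V\subseteq X$. Let $S$ be a subvariety of a model $Y$ satisfying the assumptions of Lemma \ref{lem:transitive} for $\cF_Y$, and let $T$ be its image in $Z$. Then $\cT_{S/T}\subseteq\cF_S$.
\end{lemma}

\begin{proof}
Otherwise, at a general point $s\in S$ there is a vector tangent to the fiber over $T$ and not contained in $\cF_S(s)$. Choose a complement $\Lambda$ of $\cF_S(s)$ in the tangent space of $S$ which contains this vector. Choose \'etale coordinates on $S$ centered at $s$, the first $\dim T$ of which are pulled back from $T$. In these coordinates, $\Lambda$ determines a subvariety $W\ni s$ of dimension $c$. We have $\omega|_W\ne0$, so $W$ is transversal by Lemma \ref{lem:transitive}. Its image in $Z$ has dimension at most $c-1$, a contradiction.
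\end{proof}

When $\cF$ is non-dicritical, Lemma \ref{lem:tangent} applies with $f=\mathrm{id}_X$.

\subsection{First integrals}
Consider a triple $(Y,E,P)$ consisting of a model $Y$, a non-invariant prime divisor $E\subset Y$, and a subvariety $P\subset E$ of codimension one in $E$. We call it \emph{horizontal} if $Y$ and $E$ are smooth at the generic point of $P$, and $P$ and $E$ have the same image in $X$. For such a triple, choose $\omega$ defining $\cF$ with $\dv_Y(\omega)=0$ near the generic point of $P$, and put
\[
k(Y,E,P)=\ord_P(\omega|_E)\ge0.
\]

\begin{lemma}\label{lem:key}
If $\cF$ is non-dicritical, then $k(Y,E,P)=0$ for every horizontal triple.
\end{lemma}

\begin{proof}
For a horizontal triple, let $q\colon E^\nu\to V'$ be the contraction in the Stein factorization of the map from the normalization of $E$ to $X$. By Lemmas \ref{lem:tangent} and \ref{lem:pullback},
\begin{equation}\label{eq:h}
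\omega|_E=h\,q^*\eta,
\end{equation}
where $h$ is a rational function on $E$ and $\eta$ is a rational $c$-form on $V'$. Since $P$ dominates $V'$, we have $k(Y,E,P)=\ord_Ph$. In particular,
\begin{equation}\label{eq:kzero}
k(Y,E,P)=0\quad\Longleftrightarrow\quad\omega|_P\ne0.
\end{equation}
Suppose that the lemma fails, and choose a horizontal triple for which $k=k(Y,E,P)$ is positive and as small as possible.

We first note that $P\subseteq\Sing(\cF_Y)$. Otherwise, $\cF_Y$ is given near a general point of $P$ by a submersion $g$ to $\bC^c$. At this point $q$ and $q|_P$ are submersions. By \eqref{eq:h} we have $g|_E=g'\circ q$, where $g'$ has generic rank $c$. Then $g|_P$ has generic rank $c$, contradicting \eqref{eq:kzero}.

Let $Y_1\to Y$ be the normalized blow-up of $P$, and let $E_1$ be the exceptional divisor dominating $P$. We work over the generic point of $P$.

\begin{claim}
The divisor $E_1$ is non-invariant, and $\ord_{E_1}\omega=k\ge2$. There is a divisor $P_1\subset E_1$ which dominates $P$, is not contained in the strict transform of $E$, and satisfies $k(Y_1,E_1,P_1)=k$.
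\end{claim}

\begin{claimproof}
Put $m=\ord_{E_1}\omega$. Since $\omega$ vanishes at the points of $P$, we have $m\ge1$. Let $x$ be a local equation of $E_1$. The strict transform $E'$ of $E$ is isomorphic to $E$ and meets $E_1$ transversally in a copy $P'$ of $P$. Hence $k(Y_1,E',P')=k-m$, and minimality gives $m=k$. By \eqref{eq:kzero}, we have $(x^{-k}\omega)|_{P'}\ne0$. Thus $E_1$ is non-invariant and $k(Y_1,E_1,P')=0$.

The reflexive sheaf $\cF_Y$ is free over the two-dimensional regular local ring $\cO_{Y,P}$. Up to a unit, $\omega$ is the contraction of a volume form with a basis $\xi_1,\dots,\xi_r$ of $\cF_Y$. As a component of $\Sing(\cF_Y)$, the subvariety $P$ is invariant. So the $\xi_i$ lift to vector fields on $Y_1$ tangent to $E_1$. The volume form pulls back to $x^2$ times a form with a logarithmic pole along $E_1$. It follows that $x^{-2}\omega$ has at most a logarithmic pole, and hence $(x^{-1}\omega)|_{E_1}=0$. Since $(x^{-k}\omega)|_{E_1}\ne0$, we obtain $k\ge2$.

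Finally, regard $\omega$ as a section of $\Omega^c_{Y_1}(-kE_1)$ and restrict it to $E_1$. The coefficient $h$ in the corresponding formula \eqref{eq:h} is a section of $\cO_{E_1}(-kE_1)$. This line bundle has degree $k$ on a general fiber $C\cong\bP^1$ of $E_1\to P$. Therefore
\[
\sum_{P''}k(Y_1,E_1,P'')\,(P''\cdot C)=k,
\]
where $P''$ runs through the prime divisors of $E_1$ dominating $P$. One of them, say $P_1$, satisfies $0<k(Y_1,E_1,P_1)\le k$. Equality holds by minimality, and $P_1\ne P'$.
\end{claimproof}

The claim applies again to $(Y_1,E_1,P_1)$. Repeating it, we obtain triples $(Y_i,E_i,P_i)$ for all $i\ge1$, where $E_i$ is the only exceptional divisor of $Y_i\to Y$ containing $P_i$. Let $\mathfrak m$ be the maximal ideal of $\cO_{Y,P}$. By induction,
\[
\ord_{E_i}\mathfrak m=1,\qquad \mult_{E_i}K_{Y_i/Y}=i,\qquad \ord_{E_i}\omega=ik.
\]
Let $J\subseteq\cO_{Y,P}$ be the ideal generated by the coefficients of $\omega$ in local coordinates. Each coefficient, multiplied by the coordinate volume form, is the wedge product of $\omega$ with a regular form. Hence $\ord_{E_i}J+i\ge ik$. On the other hand, $\omega$ has no divisorial zeros through $P$, so $J\supseteq\mathfrak m^b$ for some $b$. Thus $b\ge i(k-1)$ for all $i$, which contradicts $k\ge2$.
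\end{proof}

For a holomorphic map $g=(g_1,\dots,g_c)$, write $dg=dg_1\wedge\dots\wedge dg_c$. We now glue first integrals along a fiber of a resolution, in the spirit of \cite{MM80}.

\begin{theorem}\label{thm:integrals}
The foliation $\cF$ is non-dicritical if and only if the following holds for every transversal $V\subseteq X$. A general point $x\in V$ has a Euclidean neighborhood $U\subseteq X$ with a holomorphic map $g\colon U\to\bC^c$ such that $dg$ defines $\cF|_U$ and $g|_{V\cap U}$ is a submersion.
\end{theorem}

\begin{proof}
(If part) The existence of the submersion gives $\dim V\ge c$.

(Only if part) For $V=X$ this is the theorem of Frobenius. Otherwise, choose a resolution $\pi\colon Y\to X$ such that $\pi^{-1}(V)=\bigcup E_i$ is a simple normal crossing divisor, one of whose components is non-invariant and dominates $V$. Shrink $X$ around the generic point of $V$ so that $V$ is smooth and every stratum of $\bigcup E_i$ is smooth over $V$.

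Suppose that $E_i$ is non-invariant, and let $q_i\colon E_i\to V_i$ be the contraction in the Stein factorization of $E_i\to V$. After shrinking again, the form $\eta$ on $V_i$ in \eqref{eq:h} is regular and nowhere zero. By Lemma \ref{lem:key}, we may also assume that every local form $\omega$ defining $\cF_Y$ with zero divisor restricts on $E_i$ to a unit times $q_i^*\eta$. Its restriction to each component of $E_i\cap E_j$ is then non-zero. Hence every $E_j$ meeting $E_i$ is non-invariant. Since the fibers of $\pi$ are connected, these conclusions hold for all $i$. Thus $\cF_Y$ is regular along $\pi^{-1}(V)$ and transverse to every $E_i$, and the fibers of $E_i\to V$ are tangent to it.

Fix $x\in V$ and put $\Phi=\pi^{-1}(x)$. Let $\cI$ be the sheaf of holomorphic functions near $\Phi$ which are locally constant on the leaves. For $y\in\Phi\cap E_i$, the restriction to $E_i$ of a germ in $\cI_y$ is the pullback of a unique germ on $V$. This defines a map
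\[
\rho_y\colon\cI_y\longrightarrow\cO^{\mathrm{an}}_{V,x}.
\]
It does not depend on $i$, because $E_i\cap E_j$ is smooth over $V$. It is injective, because $E_i$ is transverse to the leaves.

On a small neighborhood $O$ of $y$, the foliation is given by a submersion $g_O$ to $\bC^c$, and $g_O=g_V\circ\pi$ on $O\cap\pi^{-1}(V)$ for a submersion $g_V$. For every $y'\in\Phi\cap O$, the elements of $\cI_{y'}$ are the germs $\psi\circ g_O$ with $\psi$ holomorphic at $g_V(x)$, and $\rho_{y'}(\psi\circ g_O)=\psi\circ g_V$. Since $\Phi$ is connected, the image of $\rho_y$ is independent of $y$. Moreover, for each $a$ in this image, $y\mapsto\rho_y^{-1}(a)$ is a section of $\cI|_\Phi$.

Such a section extends to a neighborhood of the compact set $\Phi$. It descends to a holomorphic function near $x$, because $\pi$ is proper and $X$ is normal. Applying this to the components of one of the maps $g_V$ gives the required $g$.
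\end{proof}

\begin{corollary}\label{cor:compare}
Assume that $\cF$ is non-dicritical, and let $V\subseteq X$ be transversal.
\begin{enumerate}
\item There is a form $\omega$ defining $\cF$ with $\dv_X(\omega)=0$ near the generic point of $V$.
\item Let $\omega$ be as in \textup{(1)}. Let $\varphi\colon S\to X$ be a proper morphism from a smooth variety with $\varphi(S)\nsubseteq\Sing(X)$, and let $P\subseteq S$ be a subvariety with $\varphi(P)\supseteq V$. Then $\varphi^*\omega$ is regular at the generic point of $P$, and $\varphi^*\omega|_P\ne0$.
\item Every divisor $E$ over $X$ whose center contains $V$ is non-invariant. If $(\cF,D)$ is a foliated pair, then $K_X+D$ is $\bR$-Cartier near the generic point of $V$, and $A(E,\cF,D)=A(E,X,D)$ for every such $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $x$, $U$ and $g$ as in Theorem \ref{thm:integrals}. The image under $g$ of a divisor along which $dg$ vanishes has measure zero, so such a divisor contains no open subset of $V$. Moving $x$ in $V$ and shrinking $U$, we may assume that $dg$ has no divisorial zeros. Then the determinant of the conormal sheaf of $\cF$ is free at $x$, which gives (1).

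Given $\omega$ as in (1), we may choose $x$ outside the support of $\dv_X(\omega)$. By normality, $\omega=u\,dg$ near $x$ for a holomorphic unit $u$. Hence $\varphi^*\omega$ is holomorphic over a neighborhood of $x$. The image of the corresponding open part of $P$ under $g\circ\varphi$ contains an open subset of $\bC^c$, so (2) follows from Sard's theorem.

Applying (2) to a resolution on which $E$ appears, we find that $\ord_E\omega=0$ and $\iota(E)=1$. Now (3) follows from \eqref{eq:K}.
\end{proof}

\begin{corollary}\label{cor:test}
Let $(\cF,D)$ be a foliated pair with $\cF$ non-dicritical, and let $Y\to X$ be a log resolution of $(X,D)$ in the ordinary sense. If $A(E,\cF,D)\ge0$ for every non-invariant prime divisor $E$ on $Y$, then $(\cF,D)$ is transversally lc.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:compare}(3), the pair $(X,D)$ is log canonical at the generic point of each transversal subvariety. A second application of the same statement gives the result.
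\end{proof}

\section{Adjunction and dlt modifications}

The foliations in this section are allowed to be dicritical.

\subsection{Relative positivity}

\begin{notation}\label{not:Q}
Let $h\colon S\to T$ be a projective surjective morphism of quasi-projective varieties, with $S$ normal, and let $\cG$ be a foliation on $S$. Put $\cG_1=\cG\cap\cT_{S/T}$, and let $\cH$ be the algebraic part of $\cG_1$. Choose a projective resolution $\nu\colon S'\to S$ and a contraction $p\colon S'\to Q$ over $T$ which induces $\cH$, with $Q$ smooth and projective over $T$. We may replace $S'$ by any higher projective resolution. Write $\cG'=\cG_{S'}$. By Lemma \ref{lem:pullback} and \eqref{eq:K}, prime divisors dominating $Q$ are non-$\cG'$-invariant, and $K_{\cG'}\sim K_{S'}$ on a general fiber of $p$.

When $\dim S>\dim T$, a \emph{test curve} is a general complete intersection of very ample divisors in a component of a very general fiber of $h$. It avoids any given subset of codimension at least two in $S$. We may thus regard it as a curve on $S'$ disjoint from the exceptional locus of $\nu$. A divisor on $S'$ which is pseudo-effective over $T$ has non-negative degree on test curves.
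\end{notation}

The following is a relative form of an argument of \cite{CP19}.

\begin{proposition}\label{prop:psef}
In Notation \ref{not:Q}, let $\Gamma$ be an $\bR$-divisor on $S'$ with simple normal crossing support and coefficients in $[0,1]$. If $K_{S'}+\Gamma$ is pseudo-effective on a very general fiber of $p$, then $K_{\cG'}+\Gamma$ is pseudo-effective over $T$.
\end{proposition}

\begin{proof}
We replace $S$ by $S'$ and compactify, so that $S$ and $Q$ are smooth and projective and $T\subseteq\bP^N$ is closed. Write
\[
K_\cG+\Gamma=(K_\cH+\Gamma)+(K_{\cG_1}-K_\cH)+(K_\cG-K_{\cG_1}).
\]
The first term is pseudo-effective by Theorem \ref{thm:Druel}.

For the second term, use flattening and resolution to find smooth projective models $\bar S\to S$ and $\bar Q\to Q$ with an induced morphism $\bar p\colon\bar S\to\bar Q$, such that every divisor of $\bar S$ whose image in $\bar Q$ has codimension at least two is exceptional over $S$. On $\bar S$ we have $\cG_1=\bar p^{-1}\cG_{\bar Q}$, and $K_{\cG_{\bar Q}}$ is pseudo-effective by Theorem \ref{thm:CP}. Away from $\bar p^{-1}(\Sing(\cG_{\bar Q}))$, the differential of $\bar p$ gives a map $\cG_1/\cH\to\bar p^*\cG_{\bar Q}$ which is generically an isomorphism. Taking determinants, we see that on $\bar S$ the divisor $K_{\cG_1}-K_\cH-\bar p^*K_{\cG_{\bar Q}}$ is linearly equivalent to the sum of an effective divisor and a divisor exceptional over $S$. Pushing forward shows that the second term is pseudo-effective.

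Finally, $\cG/\cG_1$ embeds in $h^*\cT_{\bP^N}$, and $\Omega^1_{\bP^N}(2)$ is globally generated. Hence the third term is linearly equivalent over $T$ to an effective divisor.
\end{proof}

\begin{proposition}\label{prop:fano}
Let $S\xrightarrow{q}W\to T$ be projective surjective morphisms of quasi-projective varieties, with $S$ normal. Let $(\cG,\Theta)$ be a transversally klt foliated pair on $S$ with $\Theta\ge0$. Assume that $\cT_{S/W}\subseteq\cG$ and that $K_\cG+\Theta\sim_\bR-q^*L$, where $L$ is an $\bR$-Cartier divisor on $W$ which is ample over $T$. Then $\cT_{S/T}\subseteq\cG$.
\end{proposition}

\begin{proof}
We may assume that $T$ is affine. We use Notation \ref{not:Q} and suppose, for a contradiction, that $\dim Q>\dim T$. Fix an ample divisor $L_Q$ on $Q$.

Since $\cT_{S/W}\subseteq\cH$, the field $\bC(Q)$ is contained in the algebraic closure of $\bC(W)$ in $\bC(S)$. After replacing $S'$, the morphisms $S'\to W$ and $p$ therefore factor through a common normal variety $W'$ which is projective and generically finite over $W$. The pullback of $L$ to $W'$ is big over $T$. Hence
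\[
\nu^*q^*L\sim_\bR\varepsilon\,p^*L_Q+\Xi
\]
for some $\varepsilon>0$ and $\Xi\ge0$.

Write $K_{\cG'}+\Theta'=\nu^*(K_\cG+\Theta)$. We may assume that $\Supp\Theta'\cup\Supp\Xi$ has simple normal crossings. The components of $\Theta'$ dominating $Q$ are non-invariant, so their coefficients are less than $1$. Choose a general effective $L'\sim_\bR\nu^*q^*L$ with small coefficients, and put
\[
\Lambda=\Theta'+\delta\Xi+(1-\delta)L',\qquad 0<\delta\ll1.
\]
Then $\Lambda$ has simple normal crossing support, its components dominating $Q$ have coefficients less than $1$, and
\[
K_{\cG'}+\Lambda\sim_\bR-\delta\varepsilon\,p^*L_Q.
\]
Let $\Lambda^+$ and $\Lambda^-$ be the positive and negative parts of $\Lambda$. Since $\Theta\ge0$, the divisor $\Lambda^-$ is $\nu$-exceptional. Let $\Gamma$ be the part of $\Lambda^+$ which dominates $Q$. On a general fiber of $p$ we have $K_{S'}+\Gamma\sim_\bR\Lambda^-\ge0$. So $K_{\cG'}+\Gamma$ is pseudo-effective over $T$ by Proposition \ref{prop:psef}.

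A test curve $C$ is disjoint from $\Lambda^-$, and it is not contracted by $p$ because $\dim Q>\dim T$. Therefore
\[
0\le(K_{\cG'}+\Gamma)\cdot C\le(K_{\cG'}+\Lambda^+)\cdot C=-\delta\varepsilon\,p^*L_Q\cdot C<0,
\]
which is absurd. Thus $\dim Q=\dim T$, and $\cT_{S/T}=\cH\subseteq\cG$.
\end{proof}

\subsection{Adjunction}
The existence of an effective foliated different is due to Cascini and Spicer \cite{CSb}. We need to compare it with the ordinary different.

Let $(Y,B)$ be a dlt pair, let $E$ be a component of $\lfloor B\rfloor$, and write $(K_Y+B)|_E=K_E+\Gamma$. Let $(\cF,\Theta)$ be a foliated pair on $Y$ with $\mult_E\Theta=\iota(E)$. Choose $\omega$ defining $\cF$ with $\ord_E\omega=\iota(E)-1$. Let $\omega_E$ be the restriction of $\omega$ to $E$ if $\iota(E)=1$, and its residue if $\iota(E)=0$. It defines the foliation $\cF_E$ on $E$ which is generically $\cF\cap\cT_E$. The divisor
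\[
R=\Theta-B-\dv_Y(\omega)=(K_\cF+\Theta)-(K_Y+B)
\]
is $\bR$-Cartier and does not contain $E$. Put
\begin{equation}\label{eq:diff}
\Theta_E=\Gamma+R|_E+\dv_E(\omega_E).
\end{equation}
This is independent of $\omega$, and $(K_\cF+\Theta)|_E\sim_\bR K_{\cF_E}+\Theta_E$.

\begin{lemma}\label{lem:adj}
If $\Theta\ge B^\nin$, then $\Theta_E\ge\Gamma^\nin$, where the latter is taken with respect to $\cF_E$.
\end{lemma}

\begin{proof}
Let $P\subset E$ be a prime divisor, and let $\theta$ and $\gamma\in[0,1]$ be its coefficients in $\Theta_E$ and $\Gamma$. We must prove that $\theta\ge\iota(P)\gamma$, or equivalently that
\begin{equation}\label{eq:adj}
\iota(P)-\theta\le\iota(P)(1-\gamma).
\end{equation}
We work near a general point of $P$.

Suppose first that $Y$ and $E=\{x=0\}$ are smooth. We may take $\omega=x^{\iota(E)-1}\omega_0$ with $\dv_Y(\omega_0)=0$. Then $\Sigma=\dv_E(\omega_E)$ is effective and integral, and
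\[
\Theta_E=(\Theta-\iota(E)E)|_E+\Sigma,\qquad\Gamma=(B-E)|_E.
\]
The assertion is clear if $\iota(P)=0$ or $\mult_P\Sigma\ge1$. In the remaining case, $\omega_E$ does not vanish at a general point of $P$. So $\cF$ and $\cF_E$ are regular there, and the leaves of $\cF_E$ through $P$ sweep out an open subset of $E$. These leaves lie in leaves of $\cF$. Consequently no $\cF$-invariant prime divisor other than $E$ contains $P$. Hence $\Theta-\iota(E)E\ge B-E$ near $P$, and $\theta\ge\gamma$.

If we are not in this situation, then $(Y,B)$ is plt at the generic point of $P$. Analytically near a general point of $P$, there is a finite cover $\sigma\colon\widetilde Y\to Y$, \'etale in codimension one, with $\widetilde Y$ smooth \cite[Proposition 9.3]{GKKP}. The pair $(\widetilde Y,\sigma^*B)$ is plt, so $\widetilde E=\sigma^{-1}(E)$ is normal \cite[Propositions 5.20 and 5.51]{KM98}. In particular, $\widetilde E$ is smooth at a general point of a divisor $\widetilde P$ over $P$. Invariance is unchanged by finite covers, so the preceding paragraph proves \eqref{eq:adj} for $\widetilde P$ and the pulled back data.

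Let $m$ be the ramification index of $\widetilde E\to E$ along $\widetilde P$. By \eqref{eq:diff},
\[
\iota(P)-\theta=(1-\gamma)-\mult_P(R|_E)-\bigl(\ord_P\omega_E+1-\iota(P)\bigr).
\]
The last bracket is the order of $\omega_E$ as a form with logarithmic poles along $P$. Each of the three terms on the right is multiplied by $m$ on passing to $\widetilde P$. So both sides of \eqref{eq:adj} are multiplied by $m$, and the inequality descends.
\end{proof}

\subsection{Dlt modification}
The next construction is the usual dlt blow-up of Hacon, combined with a negativity argument as in \cite[Section 3]{Bir12}. We show that it has the correct sign for every foliation.

\begin{theorem}\label{thm:dlt}
Let $(\cF,\Delta=\sum a_i\Delta_i)$ be a foliated pair on a normal quasi-projective variety $X$, with $\Delta\ge0$. Put $\widetilde\Delta=\sum\min\{a_i,\iota(\Delta_i)\}\Delta_i$. There is a projective birational morphism $\pi\colon Y\to X$, with exceptional divisors $E_j$, such that:
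\begin{enumerate}
\item $Y$ is $\bQ$-factorial, and $(Y,B)$ is dlt for $B=\pi^{-1}_*\widetilde\Delta+\sum E_j$;
\item if $K_{\cF_Y}+\Theta=\pi^*(K_\cF+\Delta)$, then $\Theta\ge B^\nin$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a projective log resolution $Y_0$ of $(X,\Delta)$. Let $B_0$ be the sum of the strict transform of $\widetilde\Delta$ and the reduced exceptional divisor. Run a $(K_{Y_0}+B_0)$-MMP over $X$ with scaling of an ample divisor. By \cite{BCHM}, it either terminates or its scaling numbers tend to zero. Let $(Y,B)$ be the last model in the first case, and a model after which only flips occur in the second. Then (1) holds, and $K_Y+B$ is a limit of classes which are movable over $X$.

Let $E$ be a $\pi$-exceptional divisor, and put $T=\pi(E)$. Then $K_E+\Gamma=(K_Y+B)|_E$ is pseudo-effective over $T$. Apply Notation \ref{not:Q} to $E\to T$ and $\cG=\cF_E$, choosing $\nu\colon S'\to E$ to be a log resolution of $(E,\Gamma)$. Let $\Gamma_1$ be the sum of $\nu_*^{-1}\Gamma$ and the reduced exceptional divisor, and let $\Gamma_2$ be the part of $\Gamma_1$ dominating $Q$. Since $(E,\Gamma)$ is log canonical, $K_{S'}+\Gamma_1\ge\nu^*(K_E+\Gamma)$. Hence $K_{S'}+\Gamma_2$ is pseudo-effective on a very general fiber of $p$. By Proposition \ref{prop:psef}, $K_{\cG'}+\Gamma_2$ is pseudo-effective over $T$. Moreover, $\nu_*\Gamma_2\le\Gamma^\nin$. Applying Lemma \ref{lem:adj} to $(\cF_Y,B^\nin)$, we obtain
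\begin{equation}\label{eq:test}
(K_{\cF_Y}+B^\nin)\cdot C\ge(K_{\cF_E}+\Gamma^\nin)\cdot C\ge0
\end{equation}
for every test curve $C$ of $E\to T$.

Put $N=\Theta-B^\nin$. Then $\pi_*N=\Delta-\widetilde\Delta\ge0$, and \eqref{eq:test} says that $N\cdot C\le0$. Since $\pi$ is the blow-up of an ideal sheaf, there is an effective Cartier divisor $\Xi$ on $Y$ such that $-\Xi$ is $\pi$-ample. Its support contains every exceptional divisor. Let $t\ge0$ be the smallest number with $N+t\Xi\ge0$. If $t>0$, then some exceptional divisor $E$ has coefficient zero in $N+t\Xi$. For a test curve $C\subseteq E$ we get
\[
0\le(N+t\Xi)\cdot C\le t\,\Xi\cdot C<0.
\]
Therefore $t=0$, which proves (2).
\end{proof}

\section{Foliated minimal model program}

\subsection{Images of transversal subvarieties}

\begin{theorem}\label{thm:main}
Let $f\colon X\to Z$ be a contraction, and let $(\cF,D)$ be a foliated pair on $X$, with $D\ge0$ and $\cF$ non-dicritical of corank $c$. Assume that either
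\begin{enumerate}
\item[(a)] $(\cF,D)$ is transversally lc and $-(K_\cF+D)$ is $f$-ample, or
\item[(b)] $(\cF,D)$ is transversally klt and $-(K_\cF+D)$ is $f$-nef and $f$-big.
\end{enumerate}
Then $\dim f(V)\ge c$ for every transversal $V\subseteq X$. Moreover, $\cF$ is the pullback of a non-dicritical foliation on $Z$.
\end{theorem}

\begin{proof}
Fix a transversal subvariety $V_0$, and put $T=f(V_0)$. In Steps 1--5 we prove that $\dim T\ge c$. For this we may assume that $Z$ is affine.

\smallskip
\emph{Step 1: reduction to case \textup{(a)}.}
In case (b), choose an $\bR$-Cartier divisor $\Xi\ge0$ such that $-(K_\cF+D+\Xi)$ is $f$-ample. Then $-(K_\cF+D+\delta\Xi)$ is $f$-ample for $0<\delta\le1$. Fix a log resolution of $(X,D+\Xi)$. For small $\delta$, every non-invariant prime divisor $E$ on it satisfies $A(E,\cF,D+\delta\Xi)\ge0$. By Corollary \ref{cor:test}, the pair $(\cF,D+\delta\Xi)$ satisfies (a). From now on we assume (a).

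\smallskip
\emph{Step 2: a log canonical place over $T$.}
If $T=Z$, put $\Delta=D$. Otherwise, let $I$ be the ideal of $T$, and let $\mu\colon Y_0\to X$ be a log resolution of $(X,D)$ and of $I\cO_X$. The image of some component of $\mu^{-1}(f^{-1}(T))$ contains $V_0$. This component is non-invariant by Corollary \ref{cor:compare}(3). We may therefore define
\[
\lambda=\min_E\frac{A(E,\cF,D)}{\ord_E(I)}\ge0,
\]
where $E$ runs through the non-invariant components of $\mu^{-1}(f^{-1}(T))$. Let $E_0$ attain the minimum. Choose an integer $m>\lambda$ and general linear combinations $h_1,\dots,h_m$ of a set of generators of $I$, and put
\[
\Delta=D+\frac{\lambda}{m}\sum_{i=1}^m\dv_X(f^*h_i).
\]
By Bertini's theorem, $\mu$ is a log resolution of $(X,\Delta)$. By Corollary \ref{cor:test}, the pair $(\cF,\Delta)$ is transversally lc. We have $\Delta\sim_\bR D$ and $A(E_0,\cF,\Delta)=0$.

\smallskip
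\emph{Step 3: the choice of a stratum.}
Let $\pi\colon Y\to X$, $B$ and $\Theta$ be given by Theorem \ref{thm:dlt} for $(\cF,\Delta)$. The coefficients of $\Theta^\nin$ are at most $1$, so $\Theta-B$ is supported on invariant divisors. Since $\cF_Y$ is non-dicritical, Corollary \ref{cor:compare}(3) shows that an invariant divisor on $Y$ contains no transversal subvariety. Hence
\begin{equation}\label{eq:equal}
\Theta=B\ \text{ near the generic point of every transversal subvariety of }Y.
\end{equation}
If $T\ne Z$, the same corollary gives $A(E_0,Y,B)=A(E_0,\cF_Y,\Theta)=0$, so the center of $E_0$ on $Y$ is a transversal stratum of $(Y,B)$ mapping into $T$. If $T=Z$, then $Y$ itself is such a stratum. Let $S$ be minimal among the transversal strata mapping into $T$.

\smallskip
\emph{Step 4: adjunction to $S$.}
By Corollary \ref{cor:compare}, there is a form $\omega$ defining $\cF$ such that $\dv_Y(\omega)=0$ near the generic point of $S$, and it satisfies $\omega|_S\ne0$. Let $\cG$ be the foliation of corank $c$ on $S$ defined by $\omega|_S$. By \eqref{eq:equal}, the $\bR$-Cartier divisor $R=\Theta-B-\dv_Y(\omega)$ is zero near the generic point of $S$.

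Take a chain of strata $Y=S_0\supset\dots\supset S_k=S$ with the dlt pairs $(S_i,\Gamma_i)$ obtained by adjunction, and put
\[
\Theta_i=\Gamma_i+R|_{S_i}+\dv_{S_i}(\omega|_{S_i}).
\]
Then $\Theta_0=\Theta$. For $i<k$, the form $\omega|_{S_i}$ is regular at the generic point of $S_{i+1}$ and has non-zero restriction to it. So $S_{i+1}$ is non-invariant for the foliation defined by this form, and it has coefficient $1$ in $\Theta_i$. Furthermore, $\Theta_{i+1}$ is obtained from $\Theta_i$ by formula \eqref{eq:diff}. By Lemma \ref{lem:adj} and induction, $\Theta_i\ge\Gamma_i^\nin$ for all $i$. Thus
\begin{equation}\label{eq:onS}
\Theta_k\ge0,\qquad K_\cG+\Theta_k=K_S+\Gamma_k+R|_S\sim_\bR\pi^*(K_\cF+D)|_S.
\end{equation}
The divisor $\Theta_k$ does not depend on the choice of $\omega$.

\begin{claim}
The pair $(\cG,\Theta_k)$ is transversally klt.
\end{claim}

\begin{claimproof}
Let $P$ be a non-$\cG$-invariant divisor over $S$, with center $V\subsetneq S$. By Lemma \ref{lem:transitive}, $V$ is transversal in $Y$. By Corollary \ref{cor:compare}(1), we may choose $\omega$ so that $\dv_Y(\omega)=0$ near the generic point of $V$. Then $R=0$ there by \eqref{eq:equal}, and $\ord_P(\omega|_S)=0$ by Corollary \ref{cor:compare}(2). Hence \eqref{eq:K} and \eqref{eq:onS} give
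\[
A(P,\cG,\Theta_k)=A(P,S,\Gamma_k)\ge0.
\]
If this number were zero, then $V$ would be a transversal stratum of $(Y,B)$ strictly contained in $S$, contrary to the choice of $S$.
\end{claimproof}

\emph{Step 5: the dimension estimate.}
Put $W=\pi(S)$ and $T'=f(W)\subseteq T$. Since $\cF$ is non-dicritical, Lemma \ref{lem:tangent} gives $\cT_{S/W}\subseteq\cG$. By \eqref{eq:onS} and the claim, Proposition \ref{prop:fano} applies to $S\to W\to T'$ with $L=-(K_\cF+D)|_W$. Thus $\cT_{S/T'}\subseteq\cG$. Comparing coranks, we obtain $\dim T\ge\dim T'\ge c$.

\smallskip
\emph{Step 6: descent.}
We can now apply Lemma \ref{lem:tangent} to $f$, taking for the subvariety $X$ itself. This gives $\cT_{X/Z}\subseteq\cF$. By Lemma \ref{lem:pullback}, $\cF=f^{-1}\cF_Z$ for a foliation $\cF_Z$ of corank $c$ on $Z$.

Let $P$ be a non-$\cF_Z$-invariant prime divisor on a model $Z'$ of $Z$. Choose a model $X'$ of $X$ mapping to $Z'$, and a prime divisor $E\subset X'$ whose image is $P$. If $\eta$ defines $\cF_Z$ and $\ord_P\eta=0$, then $\eta|_P\ne0$. The pullback of $\eta$ defines $\cF$, is regular at the generic point of $E$, and has non-zero restriction to $E$. So $E$ is non-invariant. The center of $P$ on $Z$ is the image of the center of $E$ on $X$, and therefore has dimension at least $c$. Hence $\cF_Z$ is non-dicritical.
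\end{proof}

\subsection{Divisorial, fiber type and flipping contractions}

\begin{corollary}\label{cor:mmp}
Let $(\cF,D)$ be a transversally lc foliated pair on a normal variety $X$, for instance a log canonical one. Assume that $D\ge0$ and that $\cF$ is non-dicritical. Let
\[
X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_m
\]
be a sequence of divisorial contractions and flips of a $(K_\cF+D)$-MMP, with induced pairs $(\cF_i,D_i)$.
\begin{enumerate}
\item Every $\cF_i$ is non-dicritical, and so is the induced foliation on the base of every flipping contraction.
\item If $X_m\to Z$ is a $(K_{\cF_m}+D_m)$-Mori fiber space, then $\cF_m$ is the pullback of a non-dicritical foliation on $Z$. In particular, the general fiber is tangent to $\cF_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the negativity lemma, discrepancies do not decrease along the sequence. So every $(\cF_i,D_i)$ is transversally lc. Suppose that $\cF_i$ is non-dicritical, and let $X_i\to Z_i$ be the next contraction. By Theorem \ref{thm:main}(a), the induced foliation on $Z_i$ is non-dicritical. Since $X_{i+1}$ is a model of $Z_i$, so is $\cF_{i+1}$. This proves (1), and (2) is another application of Theorem \ref{thm:main}(a).
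\end{proof}

If $X$ is a Mori dream space and $D$ is a $\bQ$-divisor, the program exists and terminates by \cite{HK00}. In that case Corollary \ref{cor:mmp} gives a non-dicritical minimal model or Mori fiber space. This includes foliations on $\bQ$-factorial projective toric varieties which are not invariant under the torus.

\begin{corollary}
\begin{enumerate}
\item Let $(\cF,D)$ be a log canonical foliated pair on a normal projective variety $X$, with $D\ge0$ and $-(K_\cF+D)$ ample. If $\cF\ne\cT_X$, then $\cF$ is dicritical.
\item A canonical non-dicritical foliation $\cF$ remains non-dicritical after any $K_\cF$-trivial birational contraction, and hence after any $K_\cF$-flop.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:main}(a) with $Z$ a point. For (2), apply Theorem \ref{thm:main}(b). Indeed, $(\cF,0)$ is transversally klt, and every divisor is relatively big for a birational morphism.
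\end{proof}

\begin{example}\label{ex:sharp}
Let $f\colon X\to\bA^2$ be the blow-up of the origin, with exceptional curve $E$. Let $\cF$ be the pullback of the radial foliation, and let $L$ be the strict transform of a coordinate axis. Then $\cF$ is regular and non-dicritical, its image on $\bA^2$ is dicritical, and $K_\cF\cdot E=1$.
\begin{enumerate}
\item For $D=E$, the pair is log canonical and $-(K_\cF+D)$ is $f$-nef and $f$-big. So ampleness cannot be weakened in this way in (a).
\item For $D=2E$, the divisor $-(K_\cF+D)$ is $f$-ample. So the condition on discrepancies cannot be omitted.
\item For $D=-2L$, the pair is log canonical and $-(K_\cF+D)$ is $f$-ample. So the condition $D\ge0$ cannot be omitted.
\end{enumerate}
\end{example}

\appendix
\section{The two definitions of non-dicriticality}

In \cite[Definition 3.6]{Wan}, a foliation is called non-dicritical if every exceptional divisor with center in $\Sing(\cF)$ is invariant. As in \cite{CC}, the singular locus of a foliation of rank $r$ is the cosupport of the image of $(\Omega_X^{[r]}\otimes\cO_X(-K_\cF))^{**}\to\cO_X$. For toric foliations on $\bQ$-factorial toric varieties, the two definitions agree by \cite[Theorem 1.1 and Proposition A.1]{CC}. Question 1.2 of \cite{CC} asks whether they agree on every normal variety.

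\begin{proposition}\label{prop:wang}
On a smooth variety, the two definitions are equivalent.
\end{proposition}

\begin{proof}
Wang's condition says that no transversal subvariety lies in $\Sing(\cF)$. Suppose that $\cF$ is non-dicritical in the sense of \cite{CC}, and let $V$ be transversal. The map $g$ in Theorem \ref{thm:integrals} is a submersion at $x$, because its restriction to $V$ is one. Hence $\cF$ is regular at $x$.

Conversely, let $E$ be a non-invariant divisor on a resolution $\pi\colon Y\to X$, with center $V\nsubseteq\Sing(\cF)$. Let $y\in E$ be general. Choose submersions $g$ and $g'$ to $\bC^c$ which give the foliations near $\pi(y)$ and $y$, respectively. Then $g\circ\pi=\psi\circ g'$ for a holomorphic map $\psi$ of generic rank $c$. Since $g'|_E$ is a submersion, $g\circ\pi|_E$ has generic rank $c$. Thus $\dim V\ge c$.
\end{proof}

\begin{example}\label{ex:wang}
Put $C=\bA^1\setminus\{t^3=-27\}$, and consider
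\[
X=\{F=0\}\subset\bA^5\times C,\qquad F=x_1^3+\dots+x_5^3+t\,x_1x_2x_3.
\]
This is a normal fivefold with singular locus $V=\{0\}\times C$. The blow-up of $V$ is a resolution with a single exceptional divisor $E$, of discrepancy $1$. So $X$ is terminal. Let $\cF$ be the foliation defined by $dt$. A divisor over $X$ is non-invariant exactly when it dominates $C$. Hence $\cF$ is non-dicritical in the sense of \cite{CC}, and $E$ is non-invariant.

We show that $V\subseteq\Sing(\cF)$, so that Wang's condition fails. We have $K_X\sim0$ and $\dv_X(dt)=0$. Contraction with a generator of $\cO_X(K_X)$ identifies $\cT_X$ with $\Omega_X^{[4]}$, and the map defining $\Sing(\cF)$ becomes $\xi\mapsto\xi(t)$. A derivation $\xi$ at $p=(0,t_0)$ lifts to a derivation of the ambient local ring preserving $(F)$. By Euler's formula, it follows that
\[
\xi(t)\,x_1x_2x_3\in(\partial_1F,\dots,\partial_5F),\qquad\text{where }\partial_i=\partial/\partial x_i.
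\]
Set $t=t_0$ and $x_4=x_5=0$. Take the part of degree three and of weight zero modulo $3$, where $x_1,x_2,x_3$ have weights $0,1,2$. We obtain
\[
\xi(t)(p)\,x_1x_2x_3=\sum_{i=1}^3a_i\,(3x_i^3+t_0x_1x_2x_3)
\]
for some $a_i\in\bC$. Comparing the coefficients of $x_i^3$ gives $a_i=0$. Therefore $\xi(t)(p)=0$ for every $\xi$, and $p\in\Sing(\cF)$.
\end{example}

\end{document}
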